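\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\lb}{\overline{\lambda}}

\title{A short proof of the denoising guarantees for\\ smooth modulo signals on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noisy modulo samples of a smooth signal on a graph can be denoised by mapping them to the unit circle, solving a relaxed least squares problem with a Laplacian penalty, and projecting each entry of the solution back to the circle. Tyagi \cite{T} proved that this reduces the $\ell_2$ error, under Gaussian noise, for an unconstrained relaxation (UCQP) and for a trust region subproblem (TRS). The analysis of (TRS) is much the harder, since it has to show that a Lagrange multiplier is close to a prescribed value.

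We give one short proof for both estimators. After projection, the solution of (TRS) is that of (UCQP) with a larger penalty, and the error bound for (UCQP) itself limits how much larger the penalty can be. The only concentration result needed is the standard one for Lipschitz functions of a Gaussian vector. We recover the denoising theorems of \cite{T} with the same regularization parameter, on any connected graph, and without the extra assumptions made there for (TRS).
\end{abstract}

\section{Introduction}
In phase unwrapping, and in sampling with self-reset converters, a real function $f$ is seen only through measurements of the form
\begin{equation}\label{eq:mod}
y_i=(f(x_i)+\eta_i)\bmod 1;\quad i=1,\dots,n,
\end{equation}
where the $\eta_i$ are noise variables. The lost integer parts are usually restored by comparing neighbouring samples. Noise makes these comparisons unreliable, so it is useful to estimate the clean values $f(x_i)\bmod 1$ beforehand. This paper concerns the guarantees for that denoising step.

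\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$ and $\iota=\sqrt{-1}$. The conjugate transpose of $u$ is $u^*$, and $\mathbf 1$ is the all-ones vector. The relation $A\preceq B$ means that $B-A$ is positive semidefinite, and $a\lesssim b$ means that $a\le Cb$ for an absolute constant $C$.

\subsection{Denoising smooth modulo signals}
Cucuringu and Tyagi \cite{CT} encode \eqref{eq:mod} by the vector with entries $z_i=\exp(\iota2\pi y_i)$, which belongs to
\[
\calC_n:=\{u\in\C^n:|u_i|=1\text{ for all }i\}.
\]
Let $L$ be the Laplacian of a graph joining nearby sampling points, and let $\gamma>0$. One would like to minimize $\norm{g-z}^2+\gamma g^*Lg$ over $\calC_n$. Two tractable relaxations are
\begin{align}
&\min_{g\in\C^n}\ \norm{g-z}^2+\gamma g^*Lg, \tag{UCQP}\label{ucqp}\\
&\min_{g\in\C^n:\ \norm{g}^2=n}\ \norm{g-z}^2+\gamma g^*Lg. \tag{TRS}\label{trs}
\end{align}
In both cases a solution $\widehat g$ is turned into the estimate $\Pi(\widehat g)\in\calC_n$, where $\Pi(v)_i:=v_i/|v_i|$ if $v_i\ne0$, and $\Pi(v)_i:=1$ otherwise.

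The bounds of \cite{CT} for \eqref{trs} do not show that this estimate improves on $z$. That was proved by Tyagi \cite{T} for both relaxations, and our aim is to simplify the proof. Statement numbers for \cite{T} refer to its arXiv version.

\subsection{Problem setup}\label{sec:setup}
We keep the model of \cite{T}. Let $G=([n],E)$ be a connected graph with $n\ge2$ and maximum degree $\Delta$. Its Laplacian $L$ has eigenvalues
\[
0=\lambda_n<\lambda_{\min}=\lambda_{n-1}\le\dots\le\lambda_1\le2\Delta.
\]
For some $B_n,\sigma>0$, the unknown signal $h\in\calC_n$ and the data $z\in\calC_n$ satisfy
\begin{equation}\label{eq:model}
h^*Lh=\sum_{\{i,j\}\in E}|h_i-h_j|^2\le B_n,\qquad
z_i=h_i\exp(\iota2\pi\eta_i),\quad \eta_i\sim\mathcal N(0,\sigma^2)\text{ i.i.d.}
\end{equation}
Given $\varepsilon\in(0,1)$, we ask when $\norm{\Pi(\widehat g)-h}^2$ is at most $\varepsilon\norm{z-h}^2$.

\paragraph{Example: modulo samples of a function.} In \eqref{eq:mod}, take an $M$-Lipschitz $f:[0,1]\to\R$ with $M>0$, and $x_i=\frac{i-1}{n-1}$. Let $G$ be the path $P_n$ and $h_i=\exp(\iota2\pi f(x_i))$. Then $|h_i-h_{i+1}|\le2\pi M/(n-1)$, so we can take $B_n=8\pi^2M^2/n$.

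\subsection{Main results}
For $\lb\in[\lambda_{\min},\lambda_1]$, let $m(\lb)$ be the number of $j\in[n]$ with $\lambda_j<\lb$. This is the quantity $1+|\mathcal L_{\lb}|$ of \cite{T}.

\begin{theorem}\label{thm:main}
Let $\varepsilon\in(0,1)$ and $\lb\in[\lambda_{\min},\lambda_1]$. Assume \eqref{eq:model} and
\begin{equation}\label{eq:hyp}
m(\lb)\le\frac{\varepsilon n}{64},\qquad
\frac{64}{\pi\varepsilon\lb}\sqrt{\frac{\Delta B_n}{n}}\le\sigma\le\frac1{2\pi},\qquad
\gamma=\left(\frac{4\pi^2\sigma^2n}{\Delta B_n\lb^2}\right)^{1/4}.
\end{equation}
Then \eqref{trs} almost surely has a unique solution, and the following hold whether $\widehat g$ solves \eqref{ucqp} or \eqref{trs}.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\E\norm{\Pi(\widehat g)-h}^2\le\varepsilon\,\E\norm{z-h}^2$.
\item If $\varepsilon n\ge10^5\log n$, then $\norm{\Pi(\widehat g)-h}^2\le\varepsilon\norm{z-h}^2$ with probability at least $1-2/n^2$.
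\end{enumerate}
\end{theorem}

This contains the main results of \cite{T}, namely Theorems 1--3 there and their explicit forms, Theorems 4, 6 and 8. The constants are compared in Section \ref{sec:denoise}. For \eqref{trs}, the theorem in \cite{T} also involves a spectral gap $\lambda_{n-k+1}<\lambda_{n-k}$, several conditions tying $\sigma$ and $B_n$ to these two eigenvalues, and the restriction $(\log n/\sqrt n)^{1/2}\lesssim\sigma\lesssim\sqrt\varepsilon$. None of these is needed here.

Theorem \ref{thm:main} follows by substitution from an error bound that holds for every $\gamma$. Put
\[
T_\gamma:=\sum_{j=1}^n\frac1{(1+\gamma\lambda_j)^2}.
\]

\begin{theorem}\label{thm:error}
Assume \eqref{eq:model} with $s:=2\pi\sigma\le1$, and let $\gamma>0$. The solution $\widehat g$ of either \eqref{ucqp} or \eqref{trs} is almost surely unique and satisfies
\[
\left(\E\norm{\Pi(\widehat g)-h}^2\right)^{1/2}\le D:=4s\sqrt{T_\gamma}+4\sqrt{\gamma B_n}.
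\]
Moreover, $\norm{\Pi(\widehat g)-h}\le D+10s\sqrt{\log n}$ with probability at least $1-1/n^2$.
\end{theorem}

\paragraph{Outline of the paper.} Section \ref{sec:prelim} records basic facts about the noise and about $\Pi$. In Section \ref{sec:ucqp} we bound the error of \eqref{ucqp} by $2R$ for a random variable $R$, and estimate $R$. In Section \ref{sec:trs} we show that the error of \eqref{trs} is at most $3R$, and deduce both theorems. Section \ref{sec:disc} compares the argument with earlier work.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Noise model.} Throughout, we let
\[
s:=2\pi\sigma\le1,\qquad \rho:=e^{-s^2/2},\qquad w:=\rho^{-1}z-h.
\]
We have $z_i=h_ie^{\iota s\xi_i}$ with $\xi\sim\mathcal N(0,I_n)$, and the map $\xi\mapsto z$ is $s$-Lipschitz for the Euclidean norms. Since $\E e^{\iota s\xi_i}=\rho$, the entries of $w$ are independent and centered. The inequalities $e^x-1\le(e-1)x$ and $1-e^{-x}\ge x-x^2/2$ on $[0,1]$ give
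\begin{equation}\label{eq:moments}
\E|w_i|^2=e^{s^2}-1\le\tfrac{16}9s^2,\qquad
\E\norm{z-h}^2=2n(1-\rho)\ge\tfrac34s^2n.
\end{equation}
Note also that $1\le\rho^{-1}\le\sqrt e\le\frac53$. The one result that we quote without proof is Gaussian concentration.

\begin{proposition}[{\cite[Theorem 5.6]{BLM}}]\label{prop:gauss}
If $F:\R^n\to\R$ is $\ell$-Lipschitz and $\xi\sim\mathcal N(0,I_n)$, then for all $x>0$,
\[
\mathbb P\big(F(\xi)-\E F(\xi)>\ell x\big)\le e^{-x^2/2}.
\]
\end{proposition}

Applying this to $\pm F$ and integrating gives $\operatorname{Var}F\le\ell^2\int_0^\infty4xe^{-x^2/2}\,dx=4\ell^2$. For $F=\norm{z-h}$, which is $s$-Lipschitz in $\xi$, it follows that $\E F\ge(\E F^2)^{1/2}-2s$. Now use \eqref{eq:moments} and the lower tail with $x=2\sqrt{\log n}$. With probability at least $1-1/n^2$,
\begin{equation}\label{eq:lower}
\norm{z-h}\ge s\left(\sqrt{3n/4}-2-2\sqrt{\log n}\right)\ge s\left(0.86\sqrt n-5\sqrt{\log n}\right).
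\end{equation}

\paragraph{Entrywise projection on $\calC_n$.} For any $v\in\C^n$, the number $\Pi(v)_i$ is a nearest point to $v_i$ on the unit circle. Thus $|\Pi(v)_i-h_i|\le|\Pi(v)_i-v_i|+|v_i-h_i|\le2|v_i-h_i|$, as in \cite[Proposition 3.3]{LYS}. Since $\Pi$ ignores positive scalars,
\begin{equation}\label{eq:proj}
\norm{\Pi(cv)-h}\le2\norm{v-h}\qquad\text{for all }c>0.
\end{equation}

\section{Error bounds for \eqref{ucqp}}\label{sec:ucqp}
Write $S_t:=(I+tL)^{-1}$, so that the unique solution of \eqref{ucqp} is $S_\gamma z$. Define
\[
R:=\norm{S_\gamma w}+\sqrt{\gamma B_n/\rho}.
\]
We first bound the error deterministically. The same bound covers a range of penalties, which we will use for \eqref{trs}.

\begin{lemma}\label{lem:ucqp}
For every $z\in\calC_n$ and every $t\in[\gamma,3\gamma/\rho]$,
\[
\norm{\rho^{-1}S_tz-h}\le R\qquad\text{and}\qquad\norm{\Pi(S_tz)-h}\le2R.
\]
\end{lemma}
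\begin{proof}
We have $\rho^{-1}S_tz-h=S_tw-(I-S_t)h$. In an eigenbasis of $L$ we see that $S_t^2\preceq S_\gamma^2$, because $t\ge\gamma$, and that $(I-S_t)^2\preceq tL/4$, because $x^2/(1+x)^2\le x/4$ for $x\ge0$. Hence
\[
\norm{S_tw}\le\norm{S_\gamma w}\qquad\text{and}\qquad\norm{(I-S_t)h}^2\le tB_n/4\le\gamma B_n/\rho.
\]
This proves the first inequality. The second follows from \eqref{eq:proj}.
\end{proof}

Next we estimate $R$, in expectation and with high probability.

\begin{lemma}\label{lem:R}
Under \eqref{eq:model}, and with $D$ as in Theorem \ref{thm:error}, we have $3(\E R^2)^{1/2}\le D$. Moreover, $3R\le D+10s\sqrt{\log n}$ with probability at least $1-1/n^2$.
\end{lemma}
\begin{proof}
The entries of $w$ are independent and centered, so \eqref{eq:moments} gives
\[
\E\norm{S_\gamma w}^2=(e^{s^2}-1)\operatorname{tr}(S_\gamma^2)\le\tfrac{16}9s^2T_\gamma.
\]
As $\rho^{-1/2}\le\frac43$, the first claim follows from the triangle inequality in $L^2$. Since $S_\gamma$ is a contraction, $R$ is Lipschitz in $\xi$ with constant $s/\rho\le\frac53s$. The second claim now follows from $3\,\E R\le D$ and Proposition \ref{prop:gauss} with $x=2\sqrt{\log n}$.
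\end{proof}

\section{Error bounds for \eqref{trs}}\label{sec:trs}
All that we need about the sphere constraint is the following deterministic lemma.

\begin{lemma}\label{lem:trs}
If $z\in\calC_n$ and $\mathbf 1^*z\ne0$, then \eqref{trs} has a unique solution $\widehat g$, and
\[
\norm{\Pi(\widehat g)-h}\le3R.
\]
\end{lemma}
\begin{proof}
Consider the continuous curve $g_t:=(t/\gamma)S_tz$ for $t\ge\gamma$. At its start, $\norm{g_\gamma}\le\norm z=\sqrt n$. It is unbounded, because $\mathbf 1^*g_t=(t/\gamma)\mathbf 1^*z$. So there is a smallest $\tau\ge\gamma$ with $\norm{g_\tau}=\sqrt n$.

The matrix $A:=(\gamma/\tau)I+\gamma L$ is positive definite, and $Ag_\tau=z$. On the sphere $\norm g^2=n$ we therefore have
\[
\norm{g-z}^2+\gamma g^*Lg=(g-g_\tau)^*A(g-g_\tau)+\big(2n-\gamma n/\tau-g_\tau^*z\big).
\]
The last bracket does not depend on $g$. Hence $\widehat g=g_\tau$ is the unique solution, and $\Pi(\widehat g)=\Pi(S_\tau z)$.

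Put $t=3\gamma/\rho$. If $\tau\le t$, then Lemma \ref{lem:ucqp} bounds the error by $2R$. If $\tau>t$, then $g_t=3\rho^{-1}S_tz$ has norm less than $\sqrt n$, and Lemma \ref{lem:ucqp} gives
\[
R\ge\norm h-\norm{\rho^{-1}S_tz}\ge\tfrac23\sqrt n.
\]
In this case any two points of $\calC_n$ are within distance $2\sqrt n\le3R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
The variable $z_1$ has no atoms and is independent of $z_2,\dots,z_n$, so $\mathbf 1^*z\ne0$ almost surely. On this event, Lemmas \ref{lem:ucqp} and \ref{lem:trs} bound the error of each estimator by $3R$. Now apply Lemma \ref{lem:R}.
\end{proof}

\subsection{Denoising guarantees for both estimators}\label{sec:denoise}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:hyp}, we have $(\gamma\lb)^2=s\lb\sqrt{n/(\Delta B_n)}\ge128/\varepsilon$. Splitting the sum $T_\gamma$ at $\lb$, and using $\lb\le2\Delta$ in the second line, we obtain
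\begin{align}
T_\gamma&\le m(\lb)+\frac n{(\gamma\lb)^2}\le\frac{3\varepsilon n}{128}\le(0.16)^2\varepsilon n,\label{eq:T}\\
\gamma B_n&=\frac{s^2n}{\gamma^3\lb^2\Delta}\le\frac{2s^2n}{(\gamma\lb)^3}\le\frac{2s^2\varepsilon n}{128^{3/2}}\le(0.04)^2s^2\varepsilon n.\label{eq:B}
\end{align}
Thus Theorem \ref{thm:error} holds with $D\le0.8s\sqrt{\varepsilon n}$. Since $0.8^2\le\frac34$, part (i) follows from \eqref{eq:moments}.

In part (ii) we have $\sqrt{\log n}\le0.004\sqrt{\varepsilon n}$. By Theorem \ref{thm:error} and \eqref{eq:lower}, with probability at least $1-2/n^2$,
\[
\norm{\Pi(\widehat g)-h}\le0.84s\sqrt{\varepsilon n}\qquad\text{and}\qquad\norm{z-h}\ge0.84s\sqrt n.\qedhere
\]
\end{proof}

\paragraph{Recovering the theorems of \cite{T}.} The three explicit theorems there all use the $\gamma$ of \eqref{eq:hyp}. Write $a:=(\varepsilon\lb)^{-1}\sqrt{\Delta B_n/n}$.
\begin{enumerate}
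\item Theorem 4 of \cite{T} is exactly part (i) for \eqref{ucqp}.

\item Theorem 6 of \cite{T} asserts the inequality of part (ii) for \eqref{ucqp}, with probability $1-6/n^2$. Its hypotheses imply
\[
m(\lb)\le\frac{\varepsilon n}{10035},\qquad 69a\le\sigma\le\frac1{2\sqrt2\pi},\qquad\sigma\ge\frac{142\log n}{\sqrt{\varepsilon n}}.
\]

\item Theorem 8 of \cite{T} asserts uniqueness for \eqref{trs}, and the same inequality with probability $1-10/n^2$. Its hypotheses imply
\[
m(\lb)\le\frac{\pi^2\varepsilon n}{5\cdot396160},\qquad\frac{1440}\pi a\le\sigma\le\frac{\pi\sqrt\varepsilon}{\sqrt{5\cdot230400}},\qquad\sigma^2\ge\frac{5\cdot262144\log n}{\pi^2\varepsilon n}.
\]
\end{enumerate}
In each display the first two conditions give \eqref{eq:hyp}. The third, together with $\sigma\le1/(2\pi)$ and $n\ge2$, gives $\varepsilon n\ge10^5\log n$. So Theorem \ref{thm:main} implies all three statements.

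\begin{remark}
Theorems 1--3 of \cite{T} suppress the constants, including the one in $\gamma$. To use $c\gamma$ in place of $\gamma$, where $1/K\le c\le K$, multiply the lower bound on $\sigma$ in \eqref{eq:hyp} by $K^2$. Then $\gamma\lb\ge K\sqrt{128/\varepsilon}$, which absorbs the extra factor $c^{-2}$ in \eqref{eq:T} and the extra factor $c$ in \eqref{eq:B}. The rest of the proof is unchanged.
\end{remark}

\subsection{Denoising modulo samples of a function}
When the spectrum is known, $T_\gamma$ can be estimated without a cut-off.

\begin{corollary}\label{cor:path}
In the example of Section \ref{sec:setup}, let $\sigma\le1/(2\pi)$ and $\gamma=(\sigma n/M)^{4/3}$. With probability at least $1-1/n^2$, the solution $\widehat g$ of either \eqref{ucqp} or \eqref{trs} satisfies
\[
\norm{\Pi(\widehat g)-h}^2\lesssim\sigma^{4/3}M^{2/3}n^{1/3}+\sigma^2\log n.
\]
\end{corollary}
\begin{proof}
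The Laplacian of $P_n$ has eigenvalues $4\sin^2(\frac{\pi j}{2n})\ge4j^2/n^2$ for $0\le j<n$. Therefore
\[
T_\gamma\le1+\int_0^\infty\frac{dx}{(1+4\gamma x^2/n^2)^2}=1+\frac{\pi n}{8\sqrt\gamma}.
\]
Theorem \ref{thm:error} bounds the squared error by a constant times $\sigma^2n/\sqrt\gamma+\gamma M^2/n+\sigma^2\log n$. For the stated $\gamma$, the first two terms both equal $\sigma^{4/3}M^{2/3}n^{1/3}$.
\end{proof}

For fixed $\sigma$ and $M$, the $\ell_2$ error is $O(n^{1/6})$. This is the rate sought in \cite[Remark 4]{T}, where $O(n^{1/3})$ was obtained for \eqref{ucqp}. The possibility of improving that bound by summing over the spectrum, as in \cite{SWT}, was raised in \cite[Remark 6]{T}.

\section{Discussion}\label{sec:disc}

\subsection{Related work}
The estimator \eqref{trs} for modulo samples is due to \cite{CT}. The closest work is \cite{T}, and we know of no other proof of its theorems. From it we take the model, the choice of $\gamma$ in \eqref{eq:hyp}, the spectral cut-off, and the idea of dividing by $\rho$ before using the projection inequality of \cite{LYS}. Fanuel and Tyagi \cite{FT} prove uniform error rates for a different estimator, based on nearest neighbours, and study a semidefinite relaxation.

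The bias and variance estimates in Section \ref{sec:ucqp} are the usual ones for Laplacian smoothing under additive noise. See Sadhanala, Wang and Tibshirani \cite{SWT}, and Green, Balakrishnan and Tibshirani \cite{GBT} for bounds in high probability. Completing the square, as in Lemma \ref{lem:trs}, is the easy direction of the optimality conditions for trust region subproblems \cite{S}. The link between norm constraints and quadratic penalties is also classical \cite{G}. What we add is the reduction in Lemma \ref{lem:trs}, which passes the error bound for \eqref{ucqp} to \eqref{trs} with no further probabilistic estimate.

\subsection{The analysis technique of Tyagi \cite{T}}
In \cite{T}, the solution of \eqref{trs} is written as $\frac2{\mu^\star}(I+\frac{2\gamma}{\mu^\star}L)^{-1}z$, where the multiplier $\mu^\star$ is our $2\gamma/\tau$. The prefactor $2/\mu^\star$ is kept when this vector is compared with $h$. This produces an error term of order $(2/\mu^\star-1)^2n$, so one has to prove that $\mu^\star$ is close to $2$. Lemmas 6--8 there handle this term through a lower bound on the energy of $z$ in a low frequency eigenspace. That step is the source of the index $k$, of the term $\sigma^4n$ in \cite[Theorem 7]{T}, and of the extra hypotheses for \eqref{trs}.

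Since $\Pi$ removes the prefactor, it is enough that $\tau$ be within a constant factor of $\gamma$. Even this needs no separate estimate, because it can fail only when $3R$ is at least the diameter of $\calC_n$.

The probabilistic part also becomes shorter. The four tail bounds of \cite[Proposition 2]{T} come from Bernstein and Hanson--Wright type inequalities, applied separately to real and imaginary parts. We need only the two norms $\norm{S_\gamma w}$ and $\norm{z-h}$, and both are Lipschitz functions of the Gaussian noise.

\subsection{Future work}
Two questions are not addressed by our argument.
\begin{enumerate}
\item \textit{Entrywise bounds.} The unwrapping procedure of \cite{FT} needs control in $\ell_\infty$. As $\Pi(\widehat g)=\Pi(S_\tau z)$, an $\ell_\infty$ bound for \eqref{ucqp} that is uniform over penalties in $[\gamma,3\gamma/\rho]$ would carry over to \eqref{trs} whenever $R<\frac23\sqrt n$.
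\item \textit{Choosing the penalty.} The values of $\gamma$ used here depend on $\sigma$ and $B_n$. It would be useful to have the same guarantees for a value selected from the data.
\end{enumerate}

\end{document}
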